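# A short proof that grounded L-graphs are polynomially χ-bounded

Claude

*Autonomous unpublished manuscript*

**Abstract.** Davies, Krawczyk, McCarty and Walczak proved that every grounded L-graph with clique number $\omega$ has chromatic number at most $17\omega^4$. We give a short, self-contained proof of the stronger bound $8\omega^3$. It rests on one exchange lemma for increasing subsequences and a greedy colouring. The proof also reduces the problem to circle graphs. Together with a theorem of Davies, this reduction gives the bound $O(\omega^2\log\omega)$.

## 1. Introduction

A *grounded L-shape* is a plane set of the form
$$(\{\ell\}\times[0,h])\ \cup\ ([\ell,r]\times\{h\}),\qquad \ell\le r,\quad h>0.$$
A *grounded L-graph* is the intersection graph of a finite family of such shapes. The class contains all *circle graphs*, the intersection graphs of chords of a circle. We write $\chi$ for the chromatic number and $\omega$ for the clique number.

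**Known results.** McGuinness [8] proved that grounded L-graphs satisfy $\chi=2^{O(4^\omega)}$. Davies, Krawczyk, McCarty and Walczak [4] proved $\chi\le 17\omega^4$. To our knowledge, this is the best previous bound, and theirs is the only previous proof of a polynomial bound. For circle graphs, Davies and McCarty [5] proved $\chi\le7\omega^2$. Davies [3] improved this to $O(\omega\log\omega)$, which matches a lower bound of Kostochka [7].

**What is new.** We prove the following theorem from first principles.

> **Theorem 1.** Every grounded L-graph with clique number $\omega$ has chromatic number at most $8\omega^3$, and in particular at most $17\omega^4$.

The proof has three steps.

1. Split the graph into $\omega$ *flat* parts, as in [4].
2. Show that a flat part is a subgraph of a circle graph with no larger clique number. The circle graph is given by an explicit formula in the heights of the shapes.
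3. Colour this circle graph greedily with $8\omega^2$ colours.

Step 2 is the main new idea. It replaces the staircase-shaped pillars of [4], their three notions of degree, the cascading configurations, and the extremal lemmas for left and right degrees. Step 3 is a new proof of a quadratic bound for circle graphs. It needs neither the extension of partial colourings nor the divide-and-conquer argument used in [3, 4, 5].

Section 5 is not needed for Theorem 1. There we combine steps 1 and 2 with known results to obtain $\chi\le(1+o(1))\,\omega^2\log_2\omega$, and $\chi\le 6$ in the triangle-free case.

**Borrowed ideas.** Step 1 is from [4]. Assigning each interval to one of its points, and then colouring the points, is from [5]. Lemma 5 is a slightly weaker form of a theorem of Capoyleas and Pach [2], and we include a proof. Using a linear extremal bound repeatedly to coarsen a structure is in the spirit of Guillemot and Marx [6].

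**Conventions.** In Sections 2–4, an *interval* $[a,b]$ is a nonempty set of consecutive integers. Two intervals *overlap* if they intersect and neither contains the other. Equivalently, they are $[a,b]$ and $[a',b']$ with $a<a'\le b<b'$. For an integer $k\ge1$, a finite set of intervals is *$k$-thin* if no $k+1$ of its members pairwise overlap.

We use Mirsky's observation that a finite poset with no chain of $k+1$ elements can be partitioned into $k$ antichains. To see this, label each element by the size of a longest chain ending at it.

## 2. An exchange lemma

Let $h_1,\dots,h_N$ be real numbers, not necessarily distinct. For indices $u$ and $v$, write
$$u\prec v\quad\text{if}\quad u<v\ \text{ and }\ h_u<h_v.$$
For $u\le x\le N$, let $d_x(u)$ be the largest $s$ for which there is a chain $u=p_1\prec\dots\prec p_s$ with $p_s\le x$. Clearly
$$d_u(u)=1,\qquad d_x(u)\le d_{x+1}(u)\le d_x(u)+1, \tag{1}$$
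and
$$u\prec v\ \text{ and }\ v\le x\quad\Longrightarrow\quad d_x(u)>d_x(v). \tag{2}$$

Think of $x$ as time. The lemma says that once a later index has caught up with an earlier one, it never falls behind it.

**Lemma 2.** *If $u<v\le x\le y\le N$ and $d_x(u)=d_x(v)$, then $d_y(u)\le d_y(v)$.*

*Proof.* Put $j=d_x(u)=d_x(v)$ and $s=d_y(u)$. Since $d_y(v)\ge j$, we may assume that $s>j$. Take chains
$$u=p_1\prec\dots\prec p_s\le y\qquad\text{and}\qquad v=q_1\prec\dots\prec q_j\le x.$$
As $d_x(u)=j$, we have $q_j\le x<p_{j+1}$. Let $t\le j$ be least with $q_t<p_{t+1}$. Then $p_t<q_t$: for $t=1$ this says $u<v$, and for $t>1$ we have $p_t\le q_{t-1}<q_t$.

If $h_{p_t}<h_{q_t}$, then $p_1,\dots,p_t,q_t,\dots,q_j$ is a chain with $j+1$ terms, contradicting $d_x(u)=j$. Hence $h_{q_t}\le h_{p_t}<h_{p_{t+1}}$. So $q_1,\dots,q_t,p_{t+1},\dots,p_s$ is a chain, and $d_y(v)\ge s$. ∎

## 3. From L-shapes to intervals

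Let $G$ be the intersection graph of grounded L-shapes with parameters $(\ell_u,r_u,h_u)$. Number the shapes $1,\dots,n$ by nondecreasing $\ell_u$, breaking ties by nondecreasing $h_u$. Two shapes $u<v$ then meet exactly when $h_u\le h_v$ and $\ell_v\le r_u$. Replace each number $h_u$ by $h_u+\varepsilon u$ for a small $\varepsilon>0$. Now, for $u<v$,
$$uv\in E(G)\quad\Longleftrightarrow\quad u\prec v\ \text{ and }\ \ell_v\le r_u. \tag{3}$$
This description passes to induced subgraphs, and we need no further geometry.

Say that $u$ *pierces* $v$ if $u\prec v$ and $r_v<r_u$. Call $G$ *flat* if no vertex pierces another. In a flat graph, every edge $uv$ with $u<v$ satisfies $r_u\le r_v$.

**Lemma 3.** *The vertex set of $G$ can be partitioned into $\omega(G)$ sets that induce flat graphs.*

*Proof.* Piercing is a strict partial order. If $u$ pierces $v$, then $\ell_v\le r_v<r_u$, so $uv$ is an edge by (3). Thus chains of this order are cliques, and Mirsky's observation applies. ∎

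**Lemma 4.** *Suppose that $G$ is flat and $\omega(G)\le k$. Then there are distinct intervals $J_1,\dots,J_n$ forming a $k$-thin set such that $J_u$ and $J_v$ overlap for every edge $uv$.*

*Proof.* Append to $h_1,\dots,h_n$ an increasing sequence of $k$ numbers larger than all of them. Then $d_{n+k}(u)>k$ for every vertex $u\le n$. Define
$$J_u=\{x\ge u:\ d_x(u)\le k\}.$$
By (1), this is an interval $[u,e_u]$ with $e_u<n+k$ and $d_{e_u}(u)=k$. These intervals have distinct left ends.

*Edges give overlaps.* Let $uv$ be an edge with $u<v$, and consider any chain $u=p_1\prec\dots\prec p_s\le v$. For $i>1$ we have $\ell_{p_i}\le\ell_v\le r_u$, so $p_i$ is adjacent to $u$, and flatness gives $r_u\le r_{p_i}$. Thus $\ell_{p_j}\le r_u\le r_{p_i}$ for all $i$ and $j$, and the chain is a clique by (3). Hence $d_v(u)\le k$, that is, $v\le e_u$.

By (2), we also have $d_{e_v}(u)>d_{e_v}(v)=k$, so $e_u<e_v$. Therefore $u<v\le e_u<e_v$, and the two intervals overlap.

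*The set is $k$-thin.* Suppose that $k+1$ of the intervals pairwise overlap. They have a common point $x$, and their values of $d_x$ lie in $\{1,\dots,k\}$. So two of them, $J_u$ and $J_v$ with $u<v$, satisfy $d_x(u)=d_x(v)$. Lemma 2 with $y=e_u+1$ gives $d_y(v)\ge d_y(u)>k$. Hence $e_v\le e_u$ and $J_v\subseteq J_u$, a contradiction. ∎

## 4. Colouring intervals

The same exchange lemma bounds the size of a thin set.

**Lemma 5.** *For $m\ge1$, a $k$-thin set of subintervals of $[1,m]$ has fewer than $2km$ members.*

*Proof.* List the intervals as $T_1,\dots,T_N$ by nondecreasing left end, breaking ties by decreasing right end. Apply the notation of Section 2 to the sequence of right ends $h_i=\max T_i$. Then $i\prec i'$ means that each end of $T_i$ is strictly smaller than the corresponding end of $T_{i'}$.

Let $n(x)$ be the number of intervals with left end at most $x$. For $x\ge\min T_i$, define the *level* of $T_i$ at $x$ by
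$$\lambda_x(T_i)=\begin{cases}d_{n(x)}(i)&\text{if }x\in T_i,\\ k+1&\text{if }x>\max T_i.\end{cases}$$
If $x\in T_i$, the intervals of a chain counted by $d_{n(x)}(i)$ all contain $x$, so they pairwise overlap. In this case the level is therefore at most $k$.

Fix $x$ and $j\le k$, and let $S(x,j)$ be the sublist of intervals with level $j$ at $x$. We claim that

> along $S(x,j)$, the level at $x+1$ is nondecreasing and takes values in $\{j,\,j+1,\,k+1\}$.

Indeed, by (2) the right ends are nonincreasing along $S(x,j)$. So the intervals ending at $x$, whose new level is $k+1$, come last. Among the other intervals, the new level is nondecreasing by Lemma 2. It equals $j$ or $j+1$, because a chain has at most one member with left end $x+1$. This proves the claim.

Thus $\lambda_{x+1}$ changes value at most twice along $S(x,j)$, and at most once if $j=k$. For each $x$, this gives at most $2k-1$ changes in total.

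At least $N-m$ of the consecutive pairs $T_i,T_{i+1}$ have the same left end. The two members of such a pair both have level $1$ at that left end. They have different levels at $\max T_i$, since $T_{i+1}$ ends earlier. So for some $x\in T_i$ with $x<m$, they have the same level $j\le k$ at $x$ and different levels at $x+1$. They are consecutive in $S(x,j)$, so the pair is one of the changes just counted. Hence
$$N-m\le(2k-1)(m-1),$$
and $N<2km$. ∎

**Lemma 6.** *Every $k$-thin set $\mathcal J$ of intervals can be coloured with $8k^2$ colours so that overlapping intervals receive different colours.*

*Proof.* Start with $X=\bigcup\mathcal J$, and delete the points of $X$ one at a time as follows.

*Choosing the next point.* A *trace* is a nonempty set of the form $J\cap X$ with $J\in\mathcal J$, where $X$ is the current set. Equal traces are counted once. Traces are intervals of the ordered set $X$, and if two traces overlap, then so do any intervals that produce them. By Lemma 5, there are fewer than $2k|X|$ traces.

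For $x\in X$, let $x^-$ and $x^+$ be its predecessor and successor in $X\cup\{-\infty,+\infty\}$. Call a trace $T$ *critical for $x$* if it contains exactly one of $x^-$ and $x^+$. This forces $\min T\in\{x,x^+\}$ or $\max T\in\{x^-,x\}$, so each trace is critical for at most four points. Hence some $x\in X$ has fewer than $8k$ critical traces. Delete such a point $x$, and repeat until $X$ is empty.

*Colouring the points.* For $J\in\mathcal J$, let $p(J)$ be the point of $J$ that is deleted last. Say that distinct points $x$ and $y$ *conflict* if $x=p(I)$ and $y=p(J)$ for some overlapping $I,J\in\mathcal J$.

Suppose that this happens and that $x$ is deleted before $y$. Consider $X$ just before the deletion of $x$. Then $I\cap X=\{x\}$, so $I$ lies strictly between $x^-$ and $x^+$. The interval $J$ meets $I$ and contains $y\in X\setminus\{x\}$, so it contains $x^-$ or $x^+$. It does not contain both, since $I\not\subseteq J$. Thus $J\cap X$ is critical for $x$. Moreover, this trace determines $y$, which is its last point to be deleted.

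So each point conflicts with fewer than $8k$ points deleted after it. Colouring greedily in the reverse order of deletion gives a colouring $\alpha$ of the points with $8k$ colours in which conflicting points have different colours.

*Colouring the intervals.* The intervals with $p(J)=x$ all contain $x$. Two of them therefore overlap exactly when they are comparable in the partial order "both ends strictly smaller". By Mirsky's observation, they can be coloured with $1,\dots,k$ so that overlapping ones differ. Do this for every $x$, and let $\beta(J)$ be the colour of $J$.

Finally, give $J$ the colour $\bigl(\alpha(p(J)),\,\beta(J)\bigr)$. Overlapping intervals $I$ and $J$ differ in the first coordinate if $p(I)\ne p(J)$, and in the second otherwise. ∎

**Proof of Theorem 1.** By Lemma 3, the graph splits into $\omega$ flat induced subgraphs. By Lemmas 4 and 6 with $k=\omega$, each of them has a proper colouring with $8\omega^2$ colours. Using disjoint palettes gives $\chi\le 8\omega^3\le17\omega^4$. ∎

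## 5. Sharper bounds from the same reduction

Let $c(k)$ be the largest chromatic number of a circle graph with clique number at most $k$.

**Theorem 7.** *Every grounded L-graph $G$ with clique number $\omega$ satisfies*
$$\chi(G)\le c(1)+c(2)+\dots+c(\omega).$$

*Proof.* Let $V_i$ be the set of vertices $v$ for which a longest piercing chain ending at $v$ has $i$ elements. As in Lemma 3, the sets $V_1,\dots,V_\omega$ partition $V(G)$ and induce flat graphs.

Let $K\subseteq V_i$ be a clique with least vertex $v$. If $z$ pierces $v$ and $w\in K$, then $z\prec w$ and $\ell_w\le r_v<r_z$, so $zw$ is an edge. A longest piercing chain ending at $v$ therefore extends $K$ to a clique with $i-1$ more vertices. Hence $\omega(G[V_i])\le\omega-i+1$.

Apply Lemma 4 to $G[V_i]$ with $k=\omega-i+1$. Replace each $J_u$ by the real interval from $u$ to $e_u+1/(u+1)$. This makes all endpoints distinct and does not change which pairs overlap. Overlap graphs of real intervals with distinct endpoints are circle graphs, as one sees by closing the line into a circle. So $G[V_i]$ is a subgraph of a circle graph with clique number at most $\omega-i+1$, and $\chi(G[V_i])\le c(\omega-i+1)$. Summing over $i$ proves the theorem. ∎

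Clearly $c(1)=1$. Kostochka [7] proved that $c(2)\le5$. Davies [3, Theorem 1] proved that, for $k\ge2$,
$$c(k)\le 2k\log_2k+2k\log_2\log_2k+10k.$$
Substituting these bounds into Theorem 7 gives the following.

**Corollary 8.** *Every grounded L-graph with clique number $\omega\ge2$ satisfies*
$$\chi\le\omega(\omega+1)\,(\log_2\omega+\log_2\log_2\omega+5).$$
*Every triangle-free grounded L-graph is $6$-colourable.*

The second bound is within one of optimal, since Ageev [1] constructed a triangle-free circle graph with chromatic number $5$. The first leaves a gap of order $\omega$ to Kostochka's lower bound $\Omega(\omega\log\omega)$.
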